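\documentclass[1p,number]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input: }}
\algrenewcommand\algorithmicensure{\textbf{Output: }}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rW}{\mathrm{W}}

\begin{document}
\title{Faithful minimal covers of high-dimensional chaotic attractors from two-dimensional projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a cover of a chaotic attractor by recurrent patterns can be constructed faithfully in a plane, whatever the dimension of the attractor. Proximity is measured by the Hausdorff distance between projections of short trajectory segments, regarded as sets with no time parametrisation. For a fixed planar projection and almost every vector field, this determines the phase space distance to any invariant set up to a constant factor. The factor is uniform over the attractor, including the neighbourhoods of equilibria. We obtain a corresponding result for a fixed vector field and almost every pair of observables. Away from equilibria and at fine resolution, the observables can be chosen to make the factor arbitrarily close to one. The number two is optimal. The resulting cover by orbits of period at most $T$ exceeds the smallest full-space cover of comparable resolution by a factor $O(\log T)$, independent of the resolution. We also treat Galerkin truncations of the Kuramoto--Sivashinsky equation modulo their symmetries.
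\end{abstract}

\maketitle

\noindent{\bf Highlights:}
\begin{itemize}
\item Unparametrised plane curves determine phase space distances up to a constant.
\item The estimate is uniform near non-resonant equilibria.
\item Suitable observables have distortion $1+\delta$ away from equilibria.
\item The cover has guaranteed full-space resolution and nearly minimal size.
\end{itemize}

\section{Introduction}\label{sec:intro}
Searches for recurrent patterns in spatiotemporally chaotic systems now return very large libraries, with over $60\,000$ solutions in the case of the Kuramoto--Sivashinsky (KS) equation on a small periodic domain~\cite{cds}. Reduced descriptions of the dynamics use only a few of these, for instance as states of a Markov chain~\cite{yhb} or as a basis for computing averages~\cite{pughe}. Crane, Davidchack and Gorban~\cite{cdg} proposed to select a \emph{minimal cover}: a pattern is admitted if it leaves the $\varepsilon$-neighbourhood of those admitted earlier, and redundant patterns are then removed. Their central finding is that the selection can be made in a low-dimensional projection. In their KS computation, a cover built from four Fourier magnitudes covered $99.5\%$ of the remaining patterns in the space of all fifteen magnitudes, while one built from two covered $0.8\%$. They explain the success of projections by noting that projected trajectories are curves, and so carry much more information than projected points.

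That explanation is heuristic, and no bound is given in~\cite{cdg} either on the true resolution of the projected cover or on its size relative to the optimum. The shapes of projected segments have also been compared by persistent homology, with numerical support~\cite{yb,yhb}. On the other hand, Crowley {\em et al.}~\cite{crowley} warn that low-dimensional projections can be misleading as evidence of shadowing.

The available rigorous results concern \emph{timed} observations. Takens~\cite{takens} and Aeyels~\cite{aeyels} showed that a generic scalar signal sampled at known times determines the state. Sauer {\em et al.}~\cite{syc} proved prevalent versions for fractal sets, Bara\'nski {\em et al.}~\cite{bgs} probabilistic ones, and Eftekhari {\em et al.}~\cite{eftekhari} bounded the distortion of delay coordinates. Assif and Baryshnikov~\cite{assif} compare signals up to a time shift. The Hausdorff distance discards the parametrisation altogether, so these results do not apply to it. If the unknown speed along a curve is viewed as an input, the theory of Gauthier and Kupka~\cite{gk} for systems with more outputs than inputs suggests that two observables should identify an orbit. A cover needs more than identification. It needs an estimate that is linear in $\varepsilon$ and uniform over all patterns, in spite of cusps and crossings of the projected curves and of their collapse to points at equilibria.

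In this work we prove such an estimate (Theorem~\ref{th:main}), show that its constant can be brought close to one (Theorem~\ref{th:iso}), and derive guarantees for the cover (Theorem~\ref{th:cover}). We know of no earlier estimate of this kind for unparametrised projections. One change to the method of~\cite{cdg} is needed: a whole segment must be matched with a single segment of the cover. When its points may be matched with unrelated patterns, the projection needs nearly as many dimensions as the attractor (Proposition~\ref{pr:limits}).

Our genericity arguments use the dimension counts of~\cite{aeyels,syc} and the jet method of~\cite{gk}. Greedy set cover is classical~\cite{chvatal} and has been applied to trajectory clustering~\cite{akitaya}. The idea of raising a short map to a near-isometry by small-scale modifications is due to Nash~\cite{nash}.

\section{Minimal cover construction algorithm}\label{sec:algorithm}
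Let $f$ be a smooth vector field on $\R^m$, $m\geq2$, with flow $\phi_t$, and let $A$ be a compact invariant set, such as an attractor. Let $\rP$ be a finite set of equilibria and periodic orbits in $A$, with periods at most $T$. We identify a set of patterns with their union. The set $X\subseteq A$ to be covered may be $\rP$, a long trajectory, or the attractor itself.

Algorithm~\ref{alg:cover} first chooses test points in $X$ and then covers them greedily. All its comparisons use the planar proximity $\rho$, with window $\tau>0$, defined in Section~\ref{sec:hausdorff}.

\begin{algorithm}
\caption{Cover construction in a plane}\label{alg:cover}
\begin{algorithmic}
\Require $\rP$; $X$; $\varepsilon>0$; $0<\theta\leq1$
\State $Z\gets\emptyset$; $\rW\gets\emptyset$
\While{some $x\in X$ has $\rho(x,\phi_s z)>\theta\varepsilon$ for all $z\in Z$, $|s|\leq\tau$}
 \State $Z\gets Z\cup\{x\}$
\EndWhile
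\While{$Z\neq\emptyset$}
 \State choose $p\in\rP$ for which $Z_p=\{z\in Z:\rho(z,p)\leq\varepsilon\}$ is largest
 \State $\rW\gets\rW\cup\{p\}$; $Z\gets Z\setminus Z_p$
\EndWhile
\Ensure $\rW$
\end{algorithmic}
\end{algorithm}

\subsection{Hausdorff distance between segments}\label{sec:hausdorff}
We write $d(U,V)=\sup_{u\in U}\inf_{v\in V}\|u-v\|$ for the directed Hausdorff distance. Given a pair of observables $h:\R^m\to\R^2$, put
\[
\gamma_x(t)=h(\phi_t x),\qquad \Gamma(x)=\{\gamma_x(t):|t|\leq\tau\},
\]
and define
\[
\rho(x,y)=\max\{d(\Gamma(x),\Gamma(y)),\,d(\Gamma(y),\Gamma(x))\},\qquad
\rho(x,\rW)=\min_{y\in\rW}\rho(x,y).
\]
Time is used only to cut out the segments. We compare $\rho$ with the phase space distance up to a short time shift,
\[
\Delta(x,y)=\min_{|s|\leq2\tau}\|x-\phi_s y\|.
\]
We say that $h$ is \emph{faithful} on $K\subseteq A$ with constant $C$ if
\begin{align}
\rho(x,y)&\leq C\|x-y\| && (x,y\in A),\label{eq:upper}\\
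\Delta(x,y)&\leq C\rho(x,y) && (x\in K,\ y\in A).\label{eq:lower}
\end{align}
It is faithful \emph{below} $\varepsilon_0$ if (\ref{eq:lower}) is required only when $\rho(x,y)\leq\varepsilon_0$. For a faithful $h$, every $x\in K$ and every non-empty compact invariant $\rW\subseteq A$ satisfy
\begin{equation}\label{eq:W}
C^{-1}d(x,\rW)\leq\rho(x,\rW)\leq C\,d(x,\rW).
\end{equation}
The constant does not depend on the number or the length of the patterns in $\rW$.

Let $L$ bound $\|Df\|$ on the convex hull of $A$. By Gronwall's inequality, $\phi_t$ expands distances in $A$ by at most $e^{L|t|}$. Hence (\ref{eq:upper}) always holds with $C=e^{L\tau}\operatorname{Lip}(h|_A)$, and the content of faithfulness is (\ref{eq:lower}).

\subsection{Distance in two-dimensional projections}\label{sec:low}
Call an equilibrium \emph{non-resonant} if the eigenvalues $\lambda_1,\ldots,\lambda_m$ of its Jacobian are non-zero and $\lambda_j/\lambda_k\notin\mathbb{Q}$ for $j\neq k$. Let $\mathcal{P}_k$ be the space of polynomial maps $\R^m\to\R^k$ of degree at most $4m+3$, with Lebesgue measure.

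\begin{theorem}\label{th:main}
\emph{(a)} Let $f_0$ be a smooth vector field and let $h:\R^m\to\R^2$ be a smooth submersion, for example any linear projection of rank two. For almost every $q\in\mathcal{P}_m$, the observable $h$ is faithful on the whole of every compact invariant set $A$ of $f=f_0+q$.

\emph{(b)} Let $f$ and $h_0$ be smooth. For almost every $q\in\mathcal{P}_2$ and every compact invariant set $A$, the observable $h=h_0+q$ is faithful on each compact $K\subseteq A$ that contains no equilibrium. If the equilibria in $A$ are non-resonant, it is faithful on the whole of $A$.

In both cases the conclusion holds for all $\tau>0$, with a constant that depends on $f,h,A,K$ and $\tau$.
\end{theorem}

No hyperbolicity is assumed. Non-resonance holds, for example, in the Lorenz system at the classical parameters. The origin has eigenvalues $-8/3$ and $(-11\pm\sqrt{1201})/2$, and the other two equilibria have one negative eigenvalue and a complex pair with positive real part. Some condition on equilibria is necessary in (b). For $\dot x=(1-\|x\|^2)x$ on the unit ball of $\R^3$ and any smooth $h$, points $x\in\ker Dh(0)$ have $\rho(x,0)=o(\|x\|)$, while $\Delta(x,0)=\|x\|$.

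A given projection may have a large constant $C$. The next result shows that this is not a price of working in the plane.

\begin{theorem}\label{th:iso}
Let $K\subseteq A$ be compact and contain no equilibrium, let $h_0$ be smooth with $\|Dh_0\|\leq1$, and let $\delta>0$. For every sufficiently small $\tau>0$ there are smooth observables $h$, arbitrarily close to $h_0$ uniformly on $A$, each of which is faithful on $K$ with constant $1+\delta$ below some $\varepsilon_0>0$.
\end{theorem}

Neither the matching of whole segments nor the second observable can be dispensed with.

\begin{proposition}\label{pr:limits}
Let the lower box dimension of $A$ exceed $\beta>1$.

\emph{(i)} Suppose that $\rW$ is selected as in~\cite{cdg}: a pattern is admitted when its image under a fixed Lipschitz map to $\R^k$ is at directed distance more than $\varepsilon\leq1$ from the union of the images already admitted. If the periods are at most $T\geq1$, then
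\[
d(A,\rW)\geq c\,(\varepsilon^k/T)^{1/(\beta-1)},
\]
where $c>0$ does not depend on $\varepsilon$, $T$ or $\rP$.

\emph{(ii)} If $\beta>3$, no scalar observable is faithful on $A$.
\end{proposition}

\begin{proof}
Covering $A$ requires at least $c'r^{-\beta}$ balls of radius $2r$ when $r\leq1$.

(i) Each admitted pattern has a point whose image is more than $\varepsilon$ from all earlier images, so $|\rW|=O(\varepsilon^{-k})$. If $d(A,\rW)\leq r\leq1$, then $A$ is covered by $O(\varepsilon^{-k}T/r)$ balls of radius $2r$. Comparing the two counts gives the bound.

(ii) Each $\Gamma(x)$ is now an interval, specified by two numbers. Thus $A$ has an $\varepsilon$-net for $\rho$ with $O(\varepsilon^{-2})$ points. By (\ref{eq:lower}), $A$ lies within $C\varepsilon$ of that many segments of duration $4\tau$. It is therefore covered by $O(\varepsilon^{-3})$ balls of radius $2C\varepsilon$, which is impossible.
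\end{proof}

In (i), if $\beta>k+1$ and $T$ grows more slowly than any power of $1/\varepsilon$, then $d(A,\rW)/\varepsilon\to\infty$, however finely $\rP$ itself covers $A$. Removing patterns in a second pass cannot help.

\subsection{Resolution and size of the cover}
\begin{theorem}\label{th:cover}
Let $h$ be faithful on $K$ below $\varepsilon$ with constant $C$, and let $X\subseteq K$ satisfy $d(X,\rP)\leq\varepsilon/C$. Let $N_*$ be the smallest size of a subset $\rW_*\subseteq\rP$ with $d(X,\rW_*)\leq\varepsilon/C$. Then Algorithm~\ref{alg:cover} terminates, and its output satisfies
\begin{align}
d(X,\rW)&\leq C(\theta+e^{3L\tau})\,\varepsilon,\label{eq:res}\\
|\rW|&\leq N_*\Big[1+\ln(1+T/\tau)+m\ln\big(1+2C^2e^{2L\tau}/\theta\big)\Big].\label{eq:size}
\end{align}
\end{theorem}

Both $d(X,\rW)$ and $N_*$ refer to the full phase space. The factor in (\ref{eq:size}) is independent of $\varepsilon$ and of the size of the library. With the observables of Theorem~\ref{th:iso}, small $\tau$ and $\theta$, and $\varepsilon\leq\varepsilon_0$, the ratio of the achieved resolution (\ref{eq:res}) to the reference resolution $\varepsilon/C$ is as close to one as we wish.

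\section{Separation of trajectories}\label{sec:sep}
This Section proves Theorem~\ref{th:main}. A point $x$ is \emph{regular} if $f(x)\neq0$. For a vector $v$, put
\[
B_t=D(h\circ\phi_t)(x),\qquad w_v(t)=\det\big(B_tf(x),B_tv\big).
\]
Since $B_tf(x)=\gamma_x'(t)$, the quotient $|w_v(t)|/\|B_tf(x)\|$ is the displacement of the projected curve in its normal direction when $x$ is displaced along $v$.

We call the pair $(f,h)$ \emph{separating} if the following hold for all $x,y$ whose trajectories exist for all time, with $x$ regular.
\begin{itemize}
\item[(S1)] The set of $t$ such that $\gamma_x(t)=\gamma_y(s)$ for some $s$ with $\phi_sy\neq\phi_tx$ contains no interval.
\item[(S2)] If $v$ is not parallel to $f(x)$, then $w_v$ does not vanish identically on any interval.
\end{itemize}
A curve is of \emph{finite type} if at each time one of its derivatives of positive order is non-zero. Its critical times and its level sets are then discrete.

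\begin{lemma}\label{le:contact}
Suppose that \emph{(S1)} fails for $x,y$, that $\gamma_x$ is of finite type, and that $\gamma_y$ is constant or of finite type. Then there are $t_0,s_0$ with $\phi_{t_0}x\neq\phi_{s_0}y$, $\gamma_x'(t_0)\neq0$ and $\gamma_y'(s_0)\neq0$, at which the two arcs meet with contact of infinite order. If the arcs are analytic, they coincide near this point.
\end{lemma}

\begin{proof}
For each $t$ in the interval where (S1) fails, choose a corresponding $s(t)$. The level sets of $\gamma_x$ are countable. Hence $\gamma_y$ is not constant, and only countably many $t$ have $\gamma_x'(t)=0$ or $\gamma_y'(s(t))=0$. The remaining pairs $(t,s(t))$ form an uncountable subset of the plane, so one of them, $(t_0,s_0)$, is not isolated. Intersections of the two immersed arcs accumulate there. The arcs are therefore tangent, and are graphs over a common coordinate axis. The difference of the graphs has a non-isolated zero, so its Taylor series vanishes.
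\end{proof}

\subsection{Generic systems and generic observables}\label{sec:generic}
We use the following standard principle. Let $\Phi(\xi,q)$ be smooth and a submersion with respect to $q$, where $\xi$ ranges over a manifold of dimension $k$. If $S$ is a submanifold of codimension greater than $k$, then for almost every $q$ no $\xi$ has $\Phi(\xi,q)\in S$. Indeed, $\Phi^{-1}(S)$ has smaller dimension than the space of $q$, so its projection to that space is null.

Put $N=2m+1$. Polynomials of degree $2N+1=4m+3$ can take arbitrary values at $2N$ distinct points, arbitrary gradients at $N$ distinct points, or arbitrary $N$-jets at two distinct points. To see this, let $\ell_z$ be an affine function equal to $1$ at the point of interest and to $0$ at another point $z$. Multiply a polynomial of degree $0$, $1$ or $N$ by $\prod_z\ell_z$, $\prod_z\ell_z^2$ or $\ell_z^{N+1}$, respectively.

\begin{lemma}\label{le:generic}
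In both cases of Theorem~\ref{th:main}, the pair $(f,h)$ is separating for almost every $q$.
\end{lemma}

\begin{proof}
\emph{Case (a).} Repeated differentiation of the equation of motion and of its linearisation gives, for $k\geq1$,
\begin{align*}
\gamma_x^{(k)}(0)&=Dh(x)\,D^{k-1}f(x)[f,\ldots,f]+\cdots,\\
\partial_t^k D\phi_t(x)v\big|_{t=0}&=D^kf(x)[f,\ldots,f,v]+\cdots,
\end{align*}
where the omitted terms involve only derivatives of $f$ at $x$ of lower order than the one displayed. These formulas are triangular and $Dh(x)$ is onto. So at a regular $x$ the map $q\mapsto(\gamma_x'(0),\ldots,\gamma_x^{(N)}(0))$ is a submersion, even if the $N$-jet of $f$ at a second point is held fixed. For almost every $q$ we can now exclude three events.

(E1) At a regular $x$, the first $N$ derivatives of $\gamma_x$ vanish at $0$. These are $2N$ conditions on $m$ parameters.

(E2) For some $x\neq y$, the curves $\gamma_x,\gamma_y$ are immersed at $0$ and have contact of order $N$ there. Write both as graphs over, say, the first axis. The $k$th derivative of the first graph is $\gamma_{x,2}^{(k)}/(\gamma_{x,1}')^k$ plus terms involving only $\gamma_{x,1}$ and lower derivatives of $\gamma_{x,2}$. Equality of the derivatives of orders $1,\ldots,N$ therefore imposes $N$ independent conditions on the $2m$ parameters $(x,y)$.

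(E3) For some $x$ with $\gamma_x'(0)\neq0$ and some $v$ not parallel to $f(x)$, we have $w_v^{(k)}(0)=0$ for $k=1,\ldots,N$. The number $w_v^{(k)}(0)$ depends on the $k$-jet of $f$ at $x$. Vary $D^kf(x)$ by a symmetric tensor $E$ with $E[f,\ldots,f]=0$. Then $w_v^{(k)}(0)$ changes by
\[
\det\big(\gamma_x'(0),\,Dh(x)E[f,\ldots,f,v]\big),
\]
which is arbitrary because $f(x)$ and $v$ are independent. Again we have $N$ independent conditions on $2m$ parameters.

Without (E1), every regular trajectory projects to a curve of finite type. A failure of (S1) then produces (E2), by Lemma~\ref{le:contact}. A failure of (S2) produces (E3) at $(\phi_tx,D\phi_tv)$, for any non-critical time $t$ in the interval concerned.

\emph{Case (b).} Suppose that (S1) fails on an interval. Choose in it rational times $t_1,\ldots,t_N$ successively, with corresponding times $s_i$, so that $x_i=\phi_{t_i}x$ and $y_i=\phi_{s_i}y$ satisfy $h(x_i)=h(y_i)$ and
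\begin{equation}\label{eq:distinct}
x_i\notin\{y_i\}\cup\{x_j,y_j:j<i\}.
\end{equation}
This is possible because $x$ is regular. By (\ref{eq:distinct}) and interpolation, the map $q\mapsto(h(x_i)-h(y_i))_{i=1}^N$ is onto $\R^{2N}$. For fixed $(t_i)$, condition (\ref{eq:distinct}) defines an open set of parameters $(x,y,s_1,\ldots,s_N)$, of dimension $2m+N<2N$. So such $q$ form a null set, and there are only countably many rational $(t_i)$.

If (S2) fails, choose rational $t_i$ in the interval with the points $x_i$ distinct. The vectors $f(x_i)$ and $D\phi_{t_i}v$ are independent, so the $N$ matrices $(B_{t_i}f(x),B_{t_i}v)$ can be prescribed freely by the choice of $q$. All of them are singular only on a finite union of submanifolds of codimension at least $N$, whereas $(x,v)$ has $2m<N$ components.
\end{proof}

\subsection{Equilibria}\label{sec:equil}
Near an equilibrium $e$, the system resembles $\dot\xi=J\xi$ observed through $H$, where $J=Df(e)$ and $H=Dh(e)$. Let $b_1,\ldots,b_m\in\C^2$ be the images under $H$ of the eigenvectors of $J$. We call $e$ \emph{admissible} if it is non-resonant and $\det(b_j,b_k)\neq0$ for all $j\neq k$.

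\begin{lemma}\label{le:adm}
For almost every $q$, all equilibria in case \emph{(a)}, and all non-resonant equilibria in case \emph{(b)}, are admissible and have distinct images under $h$.
\end{lemma}

\begin{proof}
In case (b) the equilibria concerned are isolated, hence countable, and each requirement is the non-vanishing of a non-zero polynomial in $q$.

In case (a), fix $H$ of rank two. The resonant matrices $J$ lie in countably many proper algebraic sets. Among matrices with simple spectrum, those with some $\det(b_j,b_k)=0$ form a semialgebraic set. It has empty interior, because a generic conjugation of $J$ makes these determinants non-zero. So the inadmissible $J$ form a null set.

The manifold $\{(e,q):f(e)=0\}$ is parametrised by $e$ and the non-constant coefficients of $q$, and has the same dimension as $\mathcal{P}_m$. Its inadmissible part is null by Fubini's theorem, and hence so is the projection of that part to $\mathcal{P}_m$. Finally, pairs $e\neq e'$ with $h(e)=h(e')$ form a manifold of dimension $2m-2$, while $f(e)=f(e')=0$ imposes $2m$ conditions.
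\end{proof}

The linearised pair has too few parameters for a dimension count. We use instead a theorem of Ax~\cite{ax}: if holomorphic germs $u_1,\ldots,u_n$ of one variable are linearly independent over $\mathbb{Q}$ modulo constants, then $\C(u_1,\ldots,u_n,e^{u_1},\ldots,e^{u_n})$ has transcendence degree at least $n+1$ over $\C$.

\begin{lemma}\label{le:linear}
At an admissible equilibrium, the linear pair $(J,H)$ is separating.
\end{lemma}

\begin{proof}
In eigencoordinates, $\gamma_\xi(t)=\sum_j\xi_jb_je^{\lambda_jt}$, which is analytic and is non-constant for $\xi\neq0$. Order $\C$ lexicographically by real and imaginary parts. This order is compatible with addition. Number the eigenvalues in decreasing order.

For (S2), put $u=J\xi$. Then
\[
w_v(t)=\sum_{j<k}(u_jv_k-u_kv_j)\det(b_j,b_k)\,e^{(\lambda_j+\lambda_k)t}.
\]
Let $j<k$ be the pivot columns in the echelon form of the rank-two matrix with rows $u,v$. The minor in these columns is non-zero, and every non-zero minor, in columns $j'<k'$, has $j'\geq j$ and $k'\geq k$. So the exponent $\lambda_j+\lambda_k$ occurs exactly once with a non-zero coefficient, and $w_v$ has only isolated zeros.

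Suppose that (S1) fails for $\xi,\eta$. Lemma~\ref{le:contact} gives a non-constant analytic function $s(t)$ near $t_0$ with
\begin{equation}\label{eq:same}
\gamma_\xi(t)=\gamma_\eta(s(t)),\qquad e^{t_0J}\xi\neq e^{s(t_0)J}\eta.
\end{equation}
If $\xi$ has only one non-zero coordinate $\xi_j$, then $\det(b_j,\gamma_\eta)$ vanishes identically, so $\eta$ lies on the same eigenline. As $H$ is injective on that line, this contradicts (\ref{eq:same}).

Otherwise, let $\xi_j,\xi_k$ be the first two non-zero coordinates. In the basis $b_j,b_k$, the two components of $\gamma_\xi$ have leading exponents $\lambda_j$ and $\lambda_k$. Since $\lambda_j/\lambda_k\notin\mathbb{Q}$, distinct monomials in these components have distinct leading exponents. The components are therefore algebraically independent over $\C$.

Let $\mu_1,\ldots,\mu_r$ be a basis of the additive group generated by the eigenvalues. The fields $\C(e^{\mu_1t},\ldots,e^{\mu_rt})$ and $\C(e^{\mu_1s(t)},\ldots,e^{\mu_rs(t)})$ each have transcendence degree at most $r$. By (\ref{eq:same}), both contain the two components of $\gamma_\xi$. Together they thus generate a field of transcendence degree at most $2r-2$, and at most $2r$ after $t$ and $s(t)$ are adjoined. By Ax's theorem, the $2r$ functions $\mu_it,\mu_is(t)$ are dependent over $\mathbb{Q}$ modulo constants. The $\mu_i$ are independent, so $s(t)=\alpha t+\beta$ with $\alpha\neq0$.

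Now compare exponentials in (\ref{eq:same}). The non-zero terms on the two sides correspond one to one, with $\lambda_i=\alpha\lambda_l$ and $\xi_ib_i=\eta_le^{\lambda_l\beta}b_l$. Admissibility forces $l=i$. Hence $\alpha=1$ and $\xi=e^{\beta J}\eta$, again contradicting (\ref{eq:same}).
\end{proof}

\subsection{From separation to distances}\label{sec:local}
For a regular point $x$ of a separating pair, define
\[
g(x)=\inf_v\ \sup_t\ \frac{|w_v(t)|}{\|B_tf(x)\|},
\]
where $v$ ranges over unit vectors orthogonal to $f(x)$, and $t$ over times in $(-\tau/2,\tau/2)$ with $w_v(t)\neq0$. The next lemma allows the system to vary, so that it can be applied after rescaling at an equilibrium.

\begin{lemma}\label{le:local}
Let $(f,h)$ be separating, and let $(f_n,h_n)\to(f,h)$ in $C^1$ on compact sets. Let $x_n\to x$ and $y_n\to y$, where $x$ is regular and all these trajectories exist for all time. Let $d_n=d(\Gamma(x_n),\Gamma(y_n))$ and $\Delta_n=\Delta(x_n,y_n)$ be computed with $(f_n,h_n)$. If $d_n\to0$ and $\Delta_n>0$, then $\liminf d_n/\Delta_n>0$. If moreover $x$ has no period in $(0,3\tau]$, then $\liminf d_n/\Delta_n\geq g(x)$.
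\end{lemma}

\begin{proof}
Pass to a subsequence along which $d_n/\Delta_n$ tends to its lower limit, and write $\phi^n$ for the flow of $f_n$. Since $x$ is regular, the set $R=\{r:|r|\leq3\tau/2,\ \phi_ry=x\}$ is finite.

For $r\in R$, the function $s\mapsto\langle x-\phi_sy,f(x)\rangle$ has a simple zero at $r$. So there are $r_n\to r$ for which $v_n^r=x_n-\phi^n_{r_n}y_n$ is orthogonal to $f(x)$. These vectors tend to zero, and $\|v_n^r\|\geq\Delta_n>0$ for large $n$. Passing to a further subsequence, we may assume that $v_n^r/\|v_n^r\|\to v^r$ for each $r\in R$.

By (S2) and continuity, there is an open interval in $(-\tau/2,\tau/2)$ on which no $w_{v^r}$ vanishes. By (S1), it contains a time $t$ such that $\gamma_x(t)=\gamma_y(s)$ only if $\phi_tx=\phi_sy$. Choose $s_n\in[-\tau,\tau]$ with
\[
\|h_n(\phi^n_tx_n)-h_n(\phi^n_{s_n}y_n)\|\leq d_n,
\]
and assume that $s_n\to s$. Then $\gamma_x(t)=\gamma_y(s)$, so $r=s-t$ belongs to $R$. For this $r$, put $v_n=v_n^r$ and $\sigma_n=s_n-t-r_n\to0$, so that $\phi^n_{s_n}y_n=\phi^n_{t+\sigma_n}(x_n-v_n)$. The maps $(\sigma,z)\mapsto h_n(\phi^n_{t+\sigma}z)$ converge in $C^1$ near $(0,x)$. Hence
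\[
h_n(\phi^n_tx_n)-h_n(\phi^n_{s_n}y_n)=B_tv_n-\sigma_nB_tf(x)+o(\|v_n\|+|\sigma_n|).
\]
The vectors $B_tv^r$ and $B_tf(x)$ are independent, so $\|v_n\|+|\sigma_n|=O(d_n)$ and the remainder is $o(d_n)$. Taking the component normal to $B_tf(x)$ gives
\[
\liminf\frac{d_n}{\Delta_n}\geq\liminf\frac{d_n}{\|v_n\|}\geq\frac{|w_{v^r}(t)|}{\|B_tf(x)\|}>0.
\]
If $x$ has no period in $(0,3\tau]$, then $R$ has only one element. The interval can then be chosen so that the last quotient exceeds any given number smaller than $g(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $q$ satisfying Lemmas~\ref{le:generic} and~\ref{le:adm}. If (\ref{eq:lower}) fails for every $C$, there are convergent sequences $x_n\to x$ in $K$ and $y_n\to y$ in $A$ with $\Delta(x_n,y_n)>n\rho(x_n,y_n)$. In particular $\rho(x_n,y_n)\to0$. Lemma~\ref{le:local}, with $(f_n,h_n)=(f,h)$, shows that $x$ cannot be regular. This settles the case in which $K$ contains no equilibrium.

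In the remaining cases, $x=e$ is an admissible equilibrium and $\Gamma(y)=\{h(e)\}$. By (S1), $y$ is not regular, and by Lemma~\ref{le:adm} it equals $e$. Put $\ell_n=\max\{\|x_n-e\|,\|y_n-e\|\}$, which is positive and tends to zero, and rescale:
\[
f_n(\xi)=\frac{f(e+\ell_n\xi)}{\ell_n},\qquad h_n(\xi)=\frac{h(e+\ell_n\xi)-h(e)}{\ell_n}.
\]
Then $(f_n,h_n)\to(J,H)$ in $C^1$ on compact sets. Along a subsequence, the rescaled points converge to $\xi,\eta$ with $\max\{\|\xi\|,\|\eta\|\}=1$.

Rescaling preserves the ratio $\rho/\Delta$, and the rescaled $\Delta$ is at most $2$. So the rescaled $\rho$ tends to zero, and $\Gamma(\xi)=\Gamma(\eta)$ for the linear pair. If $\xi=0$, then $\eta\neq0$ and $\gamma_\eta$ is constant, which is impossible. Thus $\xi$ is regular, and Lemmas~\ref{le:linear} and~\ref{le:local} give a contradiction.
\end{proof}

\section{Redundancies}\label{sec:redun}
Test points that are separated across the flow cannot crowd around one pattern. This is why the factor in (\ref{eq:size}) does not grow as $\varepsilon$ decreases.

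\begin{lemma}\label{le:pack}
Let $a,r>0$, and let $z_1,z_2,\ldots\in A$ satisfy $\|z_j-\phi_sz_i\|\geq r$ for all $i<j$ and $|s|\leq a$. Then at most
\[
(1+T/a)\big(1+2e^{2La}R/r\big)^m
\]
of these points lie within distance $R$ of a given trajectory segment in $A$ of duration at most $T$.
\end{lemma}

\begin{proof}
Divide the segment into at most $1+T/a$ pieces of duration at most $a$, and consider a piece starting at $p$. If $z_i$ is within $R$ of $\phi_{s_i}p$, where $0\leq s_i\leq a$, then $z_i'=\phi_{-s_i}z_i$ is within $e^{La}R$ of $p$. For two such indices $i<j$,
\[
r\leq\|z_j-\phi_{s_j-s_i}z_i\|\leq e^{La}\|z_j'-z_i'\|.
\]
So the balls of radius $e^{-La}r/2$ about the points $z_i'$ have disjoint interiors. Comparison of volumes completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cover}]
By (\ref{eq:upper}), the test points satisfy the hypothesis of Lemma~\ref{le:pack} with $a=\tau$ and $r=\theta\varepsilon/C$. In particular they are $r$-separated, so the first loop terminates. Also by (\ref{eq:upper}), the sets $Z_p$ with $p\in\rW_*$ cover $Z$. Hence the second loop terminates, and $Z$ can be covered by $N_*$ of these sets.

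By (\ref{eq:lower}), each point of $Z_p$ is within $C\varepsilon$ of $p$. Lemma~\ref{le:pack} gives
\[
|Z_p|\leq(1+T/\tau)(1+2C^2e^{2L\tau}/\theta)^m.
\]
Greedy set cover uses at most $1+\ln\max_p|Z_p|$ times the optimal number of sets~\cite{chvatal}. This proves (\ref{eq:size}).

For $x\in X$ there are a test point $z$ and $|s|\leq\tau$ with $\rho(x,\phi_sz)\leq\theta\varepsilon$. By (\ref{eq:lower}), $\|x-\phi_uz\|\leq C\theta\varepsilon$ for some $|u|\leq3\tau$. Since $d(z,\rW)\leq C\varepsilon$ and $\rW$ is invariant, $d(\phi_uz,\rW)\leq e^{3L\tau}C\varepsilon$. This proves (\ref{eq:res}).
\end{proof}

\section{Nearly isometric projections}\label{sec:iso}
To prove Theorem~\ref{th:iso}, we place small balls so that every segment passes through many of them. In each ball, $h$ is an orthogonal projection that retains the direction of motion and one further direction. Every displacement across the flow is then seen at almost its full length somewhere along the segment.

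\begin{proof}[Proof of Theorem~\ref{th:iso}]
Let $0<\kappa\leq1/4$ be small; the constants in $O(\kappa)$ below are absolute. Take any $\tau$ with $e^{3L\tau}\leq1+\kappa$. Then $\|D\phi_t-I\|\leq\kappa$ on $A$ for $|t|\leq3\tau$. Since $f(\phi_tx)=D\phi_tf(x)$, we have
\begin{equation}\label{eq:straight}
\|\phi_tx-\phi_sx\|\geq(1-\kappa)\,|t-s|\min_K\|f\|\qquad(x\in K;\ |t|,|s|\leq3\tau).
\end{equation}
In particular, no point of $K$ has a period in $(0,3\tau]$.

Fix a finite $\kappa$-net $\{\nu_l\}$ of the unit sphere, and $\Lambda$ with $\ln(\Lambda/3)>1/\kappa$. There is a smooth function $\chi:\R^m\to[0,1]$ that equals $1$ for $\|z\|\leq3$, vanishes for $\|z\|\geq\Lambda$, and satisfies $\|z\|\,\|\nabla\chi(z)\|\leq\kappa$. It can be obtained by smoothing a piecewise linear function of $\ln\|z\|$.

\emph{Placing the balls.} For small $r>0$, choose $x_1,x_2,\ldots\in K$ with $\|x_j-\phi_ux_i\|>r$ for all $i<j$ and $|u|\leq\tau/4$, until no further choice is possible. For each pair $(j,l)$ in turn we choose a centre $c_{jl}=\phi_{t_{jl}}x_j$, with $|t_{jl}|\leq\tau/4$, at distance more than $2\Lambda r$ from all earlier centres.

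An earlier centre $c_{il'}$ can obstruct this choice only if $x_i$ is within $4\Lambda r$ of $\{\phi_ux_j:|u|\leq\tau/2\}$. By Lemma~\ref{le:pack}, the number of such centres is bounded independently of $r$. By (\ref{eq:straight}), each excludes a set of times of diameter $O(r)$. So all the choices can be made when $r$ is small.

\emph{Modifying the observable.} For $c=c_{jl}$, let $\Pi_c$ be the orthogonal projection onto a plane containing $f(c)$ and $\nu_l$, identified isometrically with $\R^2$. Put
\[
h_1(z)=h_0(z)+\sum_c\chi\Big(\frac{z-c}{r}\Big)\big[h_0(c)+\Pi_c(z-c)-h_0(z)\big].
\]
The terms of the sum have disjoint supports, and each bracket has norm at most $2\|z-c\|$. So $\|h_1-h_0\|\leq2\Lambda r$. The derivative $Dh_1$ is a convex combination of $Dh_0$ and $\Pi_c$ plus a term of norm at most $2\kappa$, and it equals $\Pi_c$ within $3r$ of $c$.

By Lemma~\ref{le:generic} we can choose $h=h_1+q$ with $(f,h)$ separating, and with $\|q\|\leq r$ and $\|Dq\|\leq\kappa$ on the convex hull of $A$. Then (\ref{eq:upper}) holds with constant $(1+3\kappa)(1+\kappa)$.

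\emph{The lower bound.} Let $x\in K$ and let $v$ be a unit vector orthogonal to $f(x)$. Choose $j$, $l$ and $|u|\leq\tau/4$ with $\|x-\phi_ux_j\|\leq r$ and $\|v-\nu_l\|\leq\kappa$. At time $t_{jl}-u$ the trajectory of $x$ is within $2r$ of $c=c_{jl}$. So it is within $3r$ of $c$ at some time $|t|<\tau/2$, and then $B_t=\Pi_c+O(\kappa)$.

For small $r$, the unit vectors along $f(x)$ and $f(c)$ differ by $O(\kappa)$. The orthonormal vectors $f(x)/\|f(x)\|$ and $v$ thus lie within $O(\kappa)$ of the plane of $\Pi_c$, and their images under $B_t$ are orthonormal up to $O(\kappa)$. Hence $g(x)\geq1-O(\kappa)$ on $K$.

Take $\kappa$ so small that $g\geq(1+\delta/2)^{-1}$ and $(1+3\kappa)(1+\kappa)\leq1+\delta$. If no $\varepsilon_0$ existed, there would be convergent sequences $x_n\in K$, $y_n\in A$ with $\rho(x_n,y_n)\to0$ and $\Delta(x_n,y_n)>(1+\delta)\rho(x_n,y_n)$. This contradicts Lemma~\ref{le:local}. Finally, $\|h-h_0\|\leq(2\Lambda+1)r$ on $A$, and $r$ is arbitrarily small.
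\end{proof}

\section{The Kuramoto--Sivashinsky Equation}\label{sec:kse}
Consider $u_t=-u_{xxxx}-u_{xx}-\frac12(u^2)_x$ on a periodic domain of any length, with zero mean. Let $f_0$ be its Galerkin truncation to the complex Fourier modes $a_1,\ldots,a_M$, where $M\geq3$, so that $m=2M$. The computations in~\cite{cds,cdg} use $M=15$. The field $f_0$ commutes with the group $G=O(2)$ generated by the translations $a_k\mapsto e^{ik\sigma}a_k$ and the reflection $a_k\mapsto-a_k^*$.

In this Section the distance between states is $\min_{g\in G}\|x-gy\|$, and $A$ is compact and invariant under both the flow and $G$. The set $K\subseteq A$ is compact. It contains no equilibrium, no travelling wave, and no state fixed by a non-identity element of $G$. Such states are allowed in $A$, and hence among the patterns.

By Hilbert's theorem, the $G$-invariant polynomials are generated by a finite set $\pi=(\pi_1,\ldots,\pi_I)$, which separates group orbits~\cite{gss}. Below, $q$ is a polynomial map on $\R^I$ of degree at most $4m+3$.

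\begin{theorem}\label{th:ks}
The following hold for all $\tau>0$ and all $A,K$ as above.

\emph{(a)} For almost every $q:\R^I\to\R^I$, the Fourier magnitudes $(|a_2|,|a_3|)$ are faithful on $K$ for the equivariant system $f=f_0+\sum_iq_i(\pi)\nabla\pi_i$.

\emph{(b)} For almost every $q:\R^I\to\R^2$, the invariant observables $(|a_2|^2,|a_3|^2)+q(\pi)$ are faithful on $K$ for the unperturbed system $f_0$.
\end{theorem}

\begin{proof}
The states with trivial isotropy form an open, flow-invariant set. By the slice theorem~\cite{bredon}, its quotient $\mathcal{M}$ is a smooth manifold of dimension $m-1$, on which the distance above is locally equivalent to the distance in a chart. The image of $K$ consists of regular points of the reduced flow.

The map $\pi$ induces an immersion of $\mathcal{M}$. Indeed, a non-zero tangent vector to $\mathcal{M}$ is detected by the differential of a smooth invariant function supported near the group orbit. Approximating this function in $C^1$ by a polynomial and averaging over $G$, we find a polynomial in $\pi$ that also detects it.

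Polynomials in $\pi$ therefore have the interpolation properties used in Section~\ref{sec:generic}: values can be prescribed on distinct group orbits, and derivatives at points of $\mathcal{M}$. The gradients $\nabla\pi_i$ span the normal space to each group orbit in $\mathcal{M}$. So the perturbations in (a) change the $N$-jet of the reduced field at a point of $\mathcal{M}$ arbitrarily, while leaving $f$ unchanged to order $N$ on any one other group orbit.

We may now repeat the proof of Lemma~\ref{le:generic} with $x\in\mathcal{M}$ and $y\in\R^m$, identifying states on the same group orbit. The numbers of parameters do not increase. In case (b) nothing else changes.

In case (a) we take $h=(|a_2|^2,|a_3|^2)$, which is a submersion where $a_2a_3\neq0$. All the curves $\gamma_y$ are analytic, hence constant or of finite type, so Lemma~\ref{le:contact} is available for every $y$. The sets $\{a_2=0\}$ and $\{a_3=0\}$ are submanifolds of $\mathcal{M}$ of codimension two. Apply the exclusion of (E1) to their local defining maps, in countably many charts. It shows that, for almost every $q$, no regular trajectory stays in either set for an interval of time. By analyticity, $a_2a_3$ has only isolated zeros along each regular trajectory in $\mathcal{M}$. We discard these countably many times in Lemma~\ref{le:contact} and exclude (E1)--(E3) where $a_2a_3\neq0$.

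Thus (S1) and (S2) hold in both cases for regular $x\in\mathcal{M}$ and arbitrary $y$. In the proof of Lemma~\ref{le:local}, (S1) forces the limit $y$ to lie on the reduced trajectory of $x$, hence in $\mathcal{M}$. The expansion is then made in a chart at $x$, where $\|v_n\|\geq c\Delta_n$ for some $c>0$. The first conclusion of that lemma follows, and compactness gives (\ref{eq:lower}) on $K$.

Finally, squaring is Lipschitz on bounded sets, so (\ref{eq:lower}) for the squared magnitudes implies it for the magnitudes. The bound (\ref{eq:upper}) holds because the observables are invariant and Lipschitz on $A$.
\end{proof}

Relative periodic orbits are periodic modulo $G$. Lemma~\ref{le:pack} remains valid for the quotient distance, since we may choose the representative of each $z_i'$ nearest to $p$. Theorem~\ref{th:cover} therefore applies to libraries of such orbits. The pair $(|a_2|,|a_3|)$ in (a) is exactly the projection that gave $0.8\%$ in~\cite{cdg}. For almost every perturbation of the system, it becomes faithful on $K$ once whole segments are matched.

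\section{Summary}\label{sec:summary}
We have shown that the Hausdorff distance between planar projections of trajectory segments generically controls the phase space distance, linearly and uniformly, for attractors of any finite dimension. This gives a precise form to the explanation proposed in~\cite{cdg}, and lowers the number of coordinates to two, which is the least possible. Covers built from these plane curves have a guaranteed resolution in the full space, and their size is within a factor $O(\log T)$ of the optimum at a comparable resolution.

The results have three limitations. First, the constant in Theorem~\ref{th:main} and the threshold in Theorem~\ref{th:iso} come from compactness arguments. We have no explicit bounds for them, and the nearly isometric observables vary on small scales. Second, Theorem~\ref{th:ks} concerns Galerkin truncations, away from symmetric states, equilibria and travelling waves. It does not decide whether $(|a_2|,|a_3|)$ is faithful for the exact, unperturbed KS system. Third, no numerical tests have been made. Estimating the constant for the library of~\cite{cds}, and using it to choose the window and the observables, is a natural next step.

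\begin{thebibliography}{99}
\bibitem{cds} P. Cvitanovi\'c, R.L. Davidchack, E. Siminos, On the state space geometry of the Kuramoto--Sivashinsky flow in a periodic domain, SIAM J. Appl. Dyn. Syst. 9 (2010) 1--33.
\bibitem{yhb} G. Yaln{\i}z, B. Hof, N.B. Budanur, Coarse graining the state space of a turbulent flow using periodic orbits, Phys. Rev. Lett. 126 (2021) 244502.
\bibitem{pughe} J.L. Pughe-Sanford, S. Quinn, T. Balabanski, R.O. Grigoriev, Computing chaotic time-averages from few periodic or non-periodic orbits, arXiv:2307.09626.
\bibitem{cdg} D.L. Crane, R.L. Davidchack, A.N. Gorban, Minimal cover of high-dimensional chaotic attractors by embedded recurrent patterns, arXiv:1607.02180.
\bibitem{yb} G. Yaln{\i}z, N.B. Budanur, Inferring symbolic dynamics of chaotic flows from persistence, Chaos 30 (2020) 033109.
\bibitem{crowley} C.J. Crowley et al., Observing a dynamical skeleton of turbulence in Taylor--Couette flow experiments, arXiv:2208.10031.
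\bibitem{takens} F. Takens, Detecting strange attractors in turbulence, Lecture Notes in Math. 898, Springer, 1981, 366--381.
\bibitem{aeyels} D. Aeyels, Generic observability of differentiable systems, SIAM J. Control Optim. 19 (1981) 595--603.
\bibitem{syc} T. Sauer, J.A. Yorke, M. Casdagli, Embedology, J. Stat. Phys. 65 (1991) 579--616.
\bibitem{bgs} K. Bara\'nski, Y. Gutman, A. \'Spiewak, A probabilistic Takens theorem, arXiv:1811.05959.
\bibitem{eftekhari} A. Eftekhari, H.L. Yap, M.B. Wakin, C.J. Rozell, Stabilizing embedology: geometry-preserving delay-coordinate maps, arXiv:1609.06347.
\bibitem{assif} M. Assif P K, Y. Baryshnikov, Topological state space inference for dynamical systems, arXiv:2505.00276.
\bibitem{gk} J.-P. Gauthier, I. Kupka, Observability for systems with more outputs than inputs and asymptotic observers, Math. Z. 223 (1996) 47--78.
\bibitem{chvatal} V. Chv\'atal, A greedy heuristic for the set-covering problem, Math. Oper. Res. 4 (1979) 233--235.
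\bibitem{akitaya} H.A. Akitaya, F. Br\"uning, E. Chambers, A. Driemel, Subtrajectory clustering: finding set covers for set systems of subcurves, arXiv:2103.06040.
\bibitem{nash} J. Nash, $C^1$ isometric imbeddings, Ann. of Math. 60 (1954) 383--396.
\bibitem{ax} J. Ax, On Schanuel's conjectures, Ann. of Math. 93 (1971) 252--268.
\bibitem{gss} M. Golubitsky, I. Stewart, D.G. Schaeffer, Singularities and Groups in Bifurcation Theory, Vol. II, Springer, 1988.
\bibitem{bredon} G.E. Bredon, Introduction to Compact Transformation Groups, Academic Press, 1972.
\end{thebibliography}

\end{document}
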